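\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\fc}{\mathcal{C}^{\dagger}(S)}
\newcommand{\df}{d^{\dagger}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hyperbolic groups and fine curve graphs]{Embedding Cubulated
Hyperbolic Groups into Fine Curve Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed oriented surface of positive genus. We prove that every
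cubulated hyperbolic group has a finite index subgroup which acts on $S$ by
Hamiltonian diffeomorphisms, with quasi-isometrically embedded orbits in the
fine curve graph. So convex cocompact subgroups of $\Homeo_0(S)$ need not be
virtually free, and their dimension is unbounded on each fixed surface. This
settles the analogue for $\Homeo_0(S)$ of a question of Farb and Mosher.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a closed connected oriented surface of genus at least one, with an
area form. The \emph{fine curve graph} $\fc$ has a vertex for each essential
simple closed curve in $S$. Isotopic curves are not identified. Two curves span
an edge if they are disjoint or, when $S$ is a torus, if they have at most one
point in common. We write $\df$ for the path metric. The identity component
$\Homeo_0(S)$ of the homeomorphism group acts on $\fc$ by isometries, and hence
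so does its subgroup $\Ham(S)$ of smooth Hamiltonian diffeomorphisms.

Bowden, Hensel and Webb \cite{BHW} introduced this graph, proved that it is
Gromov hyperbolic, and used it to construct quasimorphisms on $\Homeo_0(S)$. The
action also records dynamics. An element of $\Homeo_0(T^2)$ is loxodromic exactly
when its rotation set has nonempty interior \cite{BHMMW}, and there is a
corresponding description in higher genus \cite{GM}.

In \cite{FM}, Farb and Mosher defined convex cocompact subgroups of mapping class
groups, and asked whether all of them are virtually free. By Kent and Leininger
\cite{KL1} and Hamenst\"adt \cite{Hamenstadt}, these are the finitely generated
subgroups whose orbit maps to the curve graph are quasi-isometric embeddings.
Accordingly, call a finitely generated subgroup of $\Homeo_0(S)$ \emph{convex
cocompact} if its orbit maps to $\fc$ are quasi-isometric embeddings. The same
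question then arises: must such a group be virtually free?

Free examples are generated by high powers of the independent loxodromic
elements found in \cite{BHW}. We know of no earlier one-ended example, although
there are several related constructions. Leininger and Schleimer \cite{LS} embed
$\mathbb{H}^n$ quasi-isometrically in curve graphs, without a cocompact group
action and on surfaces which depend on $n$. Kent and Leininger \cite{KL2} have
found purely pseudo-Anosov surface groups in mapping class groups. Following work
of Crisp and Wiest \cite{CW}, Kapovich \cite{Kapovich} embedded every
right-angled Artin group in $\Ham(S)$, and Kim and Koberda \cite{KK2} embedded
every such group in the area-preserving diffeomorphism group of a disc. Hence
many hyperbolic groups act faithfully on $S$. An action supported in a disc,
however, fixes a vertex of $\fc$.

Call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0)
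cube complex. Our main result answers the question in the negative.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a cubulated hyperbolic group. There is a finite index subgroup
$\Gamma'$ of $\Gamma$ such that, for every $S$ as above, $\Gamma'$ is isomorphic
to a convex cocompact subgroup of $\Homeo_0(S)$ contained in $\Ham(S)$.
\end{theorem}

For instance, the torus carries convex cocompact actions of fundamental groups
of closed hyperbolic manifolds of every dimension. Nothing like this can occur
in the mapping class group of a fixed surface, which has finite virtual
cohomological dimension \cite{Harer}. Our groups map trivially to the mapping
class group of $S$, and we make no claim about the original question of Farb and
Mosher.

Theorem \ref{thm:main} comes from a construction for right-angled Artin groups,
where the result is sharp. Let $\Delta$ be a finite simple graph with vertex set
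$V$. The group $A(\Delta)$ is generated by $V$, subject to the relations that
adjacent vertices commute. Write $A_W$ for the subgroup generated by
$W\subset V$. Given a family $\W$ of subsets of $V$ with union $V$, let
$X(\Delta,\W)$ be the Cayley graph of $A(\Delta)$ for the generating set
$\bigcup_{W\in\W}A_W$.

\begin{theorem}\label{thm:raag}
The graph $X(\Delta,\W)$ is Gromov hyperbolic if and only if there is an
injective homomorphism $A(\Delta)\to\Ham(S)$ whose orbit maps are
quasi-isometric embeddings $X(\Delta,\W)\to\fc$.
\end{theorem}

When $\Delta$ is connected and $\W$ consists of the stars of its vertices,
$X(\Delta,\W)$ is quasi-isometric to the extension graph of $\Delta$, which is a
quasi-tree \cite{KK1}. So Theorem \ref{thm:raag} realizes all these extension
graphs on every $S$.

Two steps of the proof adapt earlier arguments. The ping-pong in Lemma
\ref{lem:pingpong} is that of Clay, Leininger and Mangahas \cite{CLM}, and
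related ways of counting progress in curve graphs appear in \cite{MT} and
\cite{BBKL}. The device which prevents cancellation in Lemma \ref{lem:bush} is
due to Kim and Koberda \cite{KK2} and to Lee and Lee \cite{LL}. We prove both in
the form that we need. The idea of estimating $\df$ by marking finitely many
points comes from \cite{BHW}. What we add is a way to spread the support of each
generator over many small discs, so that prescribed sets of generators fill $S$
while all the commutation relations continue to hold.

\section{Preliminaries}\label{sec:prelim}

We begin with words in $A(\Delta)$. Let $\lk(x)$ be the set of neighbors of
$x\in V$. A word is \emph{reduced} if it has no subword
$x^{\epsilon}ux^{-\epsilon}$, with $\epsilon=\pm1$, in which every letter of $u$
comes from $\lk(x)$. Any word can be made reduced by repeatedly deleting such
pairs $x^{\epsilon},x^{-\epsilon}$. The reduced words are exactly the geodesic
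words, and two reduced words for the same element differ by swaps of neighboring
commuting letters \cite{HM}.

Let $n_x(g)$ be the number of letters $x^{\pm1}$ in a reduced word for $g$. No
word for $g$ has fewer. It follows that $n_x$ does not increase when some
generators are sent to the identity, and that $n_x$ vanishes on $A_W$ if
$x\notin W$. The group $A(\Delta)$ is an HNN extension with stable letter $x$
centralizing $A_{\lk(x)}$. So the normal form theorem \cite[Chapter IV.2]{LyS}
gives the following test. Suppose that
$$g=u_0x^{\epsilon_1}u_1\cdots x^{\epsilon_k}u_k,\qquad
u_i\in A_{V-\{x\}},\quad \epsilon_i=\pm1,$$
and that $u_i\notin A_{\lk(x)}$ whenever $\epsilon_{i+1}=-\epsilon_i$. Then
$n_x(g)=k$.

A subset $U\subset V$ is \emph{irreducible} if it has at least two elements and
spans a connected subgraph of the complement of $\Delta$. Two subsets $U,U'$ are
\emph{joined} if every vertex of $U$ is adjacent in $\Delta$ to every vertex of
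$U'$. A family $\U$ of irreducible subsets is \emph{admissible} if no two of its
members are joined.

\begin{definition}[Disc system]\label{def:system}
A \emph{disc system} is a finite set $\D$ of smoothly embedded closed discs in
$S$, none contained in another, any two of which are either disjoint or have a
common interior point. Two discs \emph{overlap} if they are distinct and not
disjoint. A subset of $\D$ \emph{fills} if the union of the interiors of its
members contains an embedded finite graph whose complement in $S$ is an open
disc. We write $A(\D)$ for the right-angled Artin group with generating set $\D$
in which disjoint discs commute.
\end{definition}

\begin{convention}\label{conv:points}
Given a disc system $\D$, choose a graph as above for each subset that fills.
Perturb and subdivide it so that it has no loops or multiple edges, each closed
edge lies in the interior of one disc of the subset, and no vertex lies on the
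boundary of a disc of $\D$. Then fix a finite set $P\subset S$, disjoint from all
these boundaries, which contains
\begin{itemize}
\item the vertices of the chosen graphs,
\item at least four points of each disc, and
\item a point in each of $D\cap E$, $D-E$ and $E-D$, whenever $D$ and $E$ overlap.
\end{itemize}
Subdivide the graphs at any further points of $P$ which lie on them. Isotopies
and intersection numbers $i(\cdot,\cdot)$ will be taken in $\Sigma=S-P$. We regard
each disc, with its marked points removed, as a subsurface of $\Sigma$.
\end{convention}

A curve in $\Sigma$ \emph{cuts} a subsurface if it cannot be isotoped off it. The
choice of $P$ has two consequences.

\begin{itemize}
\item[(D1)] If $D$ and $E$ overlap, then $i(\partial D,\partial E)>0$.
\item[(D2)] A curve in $\Sigma$ which is essential in $S$ cuts some member of each
subset of $\D$ that fills.
\end{itemize}

For (D1), note that two discs in $S$ with disjoint boundaries are nested or
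disjoint, since $S$ is not a sphere. The sets $P\cap D$ and $P\cap E$ are neither.
For (D2), a curve which cuts no member of the subset has intersection number zero
with each edge of the chosen graph. These edges are disjoint, pairwise
non-isotopic arcs in $\Sigma$. Passing to geodesic representatives, we see that
the curve can be isotoped off all of them at once. It then lies in a disc of $S$.

Next we recall subsurface projections \cite{MM2}. Below, $Y$ and $Z$ denote
images of discs of $\D$ under homeomorphisms preserving $P$. A curve $\beta$ has a
projection $\pi_Y(\beta)$ to the usual curve graph $\mathcal{C}(Y)$, which is
nonempty exactly when $\beta$ cuts $Y$. A set of curves projects to the union of
the projections of its members, and $d_Y(\beta,\beta')$ denotes the diameter of
$\pi_Y(\beta)\cup\pi_Y(\beta')$. Projections are equivariant. In particular, a
homeomorphism of $\Sigma$ supported off $Y$ does not change $\pi_Y$.

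Fix a curve $\alpha\subset\Sigma$ which is essential in $S$. Fix also a finite set
$\mu$ of curves which fills $\Sigma$ and contains $\alpha$ and all the curves
$\partial D$. There is a constant $M\geq1$ with the following properties.

\begin{itemize}
\item[(P1)] If $\beta,\beta'$ cut $Y$ and $i(\beta,\beta')\leq1$, then
$d_Y(\beta,\beta')\leq M$. For each homeomorphism $h$ of $\Sigma$, the set
$\pi_Y(h\mu)$ is nonempty and has diameter at most $M$.
\item[(P2)] If $i(\partial Y,\partial Z)>0$, the curve $\beta$ cuts $Y$, and
$d_Y(\beta,\partial Z)>M$, then $\beta$ cuts $Z$ and
$d_Z(\beta,\partial Y)\leq M$.
\end{itemize}

Property (P1) holds because $d_Y$ is bounded in terms of intersection number
\cite{MM1,MM2}. In (P2), the curve $\beta$ must intersect $\partial Z$ essentially
by (P1), so it cuts $Z$. The bound is then Behrstock's inequality
\cite[Theorem 4.3]{Behrstock}.

Pseudo-Anosov classes have positive stable translation length on curve graphs
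\cite{MM1}. So for each $D\in\D$ we may choose a diffeomorphism $f_D$, supported in
the interior of $D$ and fixing $P$ pointwise, such that

\begin{itemize}
\item[(P3)] each nonzero power of $f_D$ moves every vertex of $\mathcal{C}(D)$ a
distance at least $20M$.
\end{itemize}

We take $f_D$ to be a product of area-preserving Dehn twists. A compactly
supported area-preserving diffeomorphism of an open disc is Hamiltonian, so
$f_D\in\Ham(S)$. Maps with disjoint supports commute, and we obtain a homomorphism
$$\Phi:A(\D)\to\Ham(S),\qquad D\mapsto f_D.$$
We let $A(\D)$ act on $S$ through $\Phi$.

Finally, we need three results on cube complexes. Let a hyperbolic group $\Gamma$
act properly and cocompactly on a CAT(0) cube complex $X$. Here \emph{special}
means $A$-special in the sense of \cite{HW}, a property which passes to covers.

\begin{itemize}
\item[(C1)] Some finite index subgroup $\Gamma_0$ acts freely on $X$ with special
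quotient (Agol \cite[Theorem 1.1]{Agol}).
\item[(C2)] Let $B$ be a compact nonpositively curved special cube complex. Let
$\Delta$ be its \emph{crossing graph}, whose vertices are the hyperplanes of $B$
and whose edges join hyperplanes that cross. Labelling edges by their dual
hyperplanes gives a local isometry from $B$ to the Salvetti complex of
$A(\Delta)$. Any such local isometry is injective on $\pi_1$, and the label of a
combinatorial geodesic in the universal cover of $B$ is a reduced word (Haglund
and Wise \cite{HW}).
\item[(C3)] In $\Gamma_0$ and in its finite index subgroups, every product
$H_1H_2\cdots H_k$ of quasiconvex subgroups is closed in the profinite topology.
The case $k=1$ is \cite[Theorem 1.3]{HW}, and it implies the general case by a
theorem of Minasyan \cite{Minasyan}.
\end{itemize}

\section{Embeddings and Consequences}\label{sec:embeddings}

We first study the action of $A(\D)$ for an arbitrary disc system. Write words in
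syllables, as $D_1^{e_1}\cdots D_k^{e_k}$ with all $e_i\neq0$. Call such an
expression \emph{tight} if between any two syllables on the same disc $D$ there is
a syllable on a disc overlapping $D$. Tightness passes to inverses and to
consecutive runs of syllables.

\begin{lemma}\label{lem:pingpong}
Let $u=D_1^{e_1}\cdots D_k^{e_k}$, and suppose that the expression
$DD_1^{e_1}\cdots D_k^{e_k}$ with $k+1$ syllables is tight. Then
$d_D(\mu,u\mu)\leq3M$.
\end{lemma}

\begin{proof}
We induct on $k$. If every $D_i$ is disjoint from $D$, then
$\pi_D(u\mu)=\pi_D(\mu)$ and (P1) applies. Otherwise let $E=D_i$ be the first disc
which meets $D$. By tightness $E\neq D$, so $E$ overlaps $D$. Write $u=u'E^ev$,
where $u'$ consists of the first $i-1$ syllables. Then
$\pi_D(u\mu)=\pi_D(E^ev\mu)$.

By induction, $d_E(\mu,v\mu)\leq3M$. Choose $\beta_0\in v\mu$ which cuts $E$, and
put $\beta=E^e\beta_0$. The curve $\partial D$ belongs to $\mu$ and cuts $E$, so
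(P3) gives $d_E(\beta,\partial D)\geq17M$. By (D1) and (P2), the curve $\beta$ cuts
$D$ and $d_D(\beta,\partial E)\leq M$. Since $\partial E\in\mu$ and
$\beta\in E^ev\mu$, two applications of (P1) finish the proof.
\end{proof}

A \emph{thread} in a word of $A(\D)$ is a subsequence of its letters, not
necessarily consecutive in the word, in which the discs of successive terms
overlap.

\begin{proposition}\label{prop:thread}
The homomorphism $\Phi$ is injective. Suppose that a reduced word for
$g\in A(\D)$ has a thread which can be cut into $m$ consecutive pieces, such that
the discs of each piece fill. Then $\df(\alpha,g\alpha)\geq m$.
\end{proposition}

\begin{proof}
Swap commuting letters of the word so as to minimize the number of syllables.
The result $D_1^{e_1}\cdots D_k^{e_k}$ is tight. Successive terms of the thread are
never swapped, so the thread is now a subsequence of the syllables. Let $g_i$ be
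the product of the first $i$ syllables, and set
$$\mu_i=g_i\mu,\qquad Y_i=g_{i-1}D_i=g_iD_i.$$
Note that $\partial Y_i\in\mu_i$. By (P3) there are vertices
$c_i^-\in\pi_{Y_i}(\mu_{i-1})$ and $c_i^+\in\pi_{Y_i}(\mu_i)$ at distance at least
$20M$. Apply Lemma \ref{lem:pingpong} with $D=D_i$ to $g_{i-1}^{-1}g_a$ for $a<i$,
and to $g_i^{-1}g_b$ for $b\geq i$. Writing $B(c,r)$ for a closed ball, we get
\begin{equation}\label{eq:balls}
\pi_{Y_i}(\mu_a)\subset B(c_i^-,3M),\qquad
\pi_{Y_i}(\mu_b)\subset B(c_i^+,3M)\qquad(a<i\leq b).
\end{equation}
If $g\neq1$, then $k\geq1$ and $\pi_{Y_1}(\mu)\neq\pi_{Y_1}(g\mu)$. Thus $\Phi$ is
injective.

Let $\prec$ be the strict partial order on syllables generated by the relations
$i\prec j$ for $i<j$ with $D_i\cap D_j\neq\emptyset$. Any linear extension of
$\prec$ is reached by swapping neighboring syllables on disjoint discs. Such a
swap changes neither $g$ nor the subsurface $Y_i$ attached to a syllable. Each
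interval $[i,j]=\{l: i\preceq l\preceq j\}$ is consecutive in some linear
extension: list first the $l$ with $l\not\succeq i$, then $[i,j]$, and then the
rest.

Say that a curve $\beta$ is \emph{behind} $i$ if it cuts $Y_i$ and
$\pi_{Y_i}(\beta)\subset B(c_i^-,5M)$. Say that it is \emph{well behind} $i$ if the
same holds with $4M$ in place of $5M$.

\smallskip
\emph{Claim 1. If $\beta$ is behind $i$ and $i\prec j$, then $\beta$ is well behind
$j$.}

It is enough to treat the case $[i,j]=\{i,j\}$. Then $D_i$ meets $D_j$, and
$D_i\neq D_j$ by tightness. Making the two syllables consecutive shows that
$Y_i=hD_i$ and $Y_j=hD_j$ for a single element $h$. Hence
$i(\partial Y_i,\partial Y_j)>0$ by (D1). As $\partial Y_j\in\mu_j$, we get
$d_{Y_i}(\beta,\partial Y_j)\geq12M$ from \eqref{eq:balls}. By (P2), the curve
$\beta$ cuts $Y_j$ and $d_{Y_j}(\beta,\partial Y_i)\leq M$. Finally
$\partial Y_i\in\mu_i$ projects into $B(c_j^-,3M)$, which proves the claim.

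\smallskip
\emph{Claim 2. If the discs $D_l$ with $l\in[i,j]$ fill, then every curve
$\beta\subset\Sigma$ which is essential in $S$ cuts $Y_l$ for some $l\in[i,j]$.}

Reorder the syllables so that the interval occupies positions $p,\dots,q$, and
put $\beta_0=g_{p-1}^{-1}\beta$. Suppose that $\beta$ cuts none of $Y_p,\dots,Y_q$.
Then $\beta_0$ does not cut $D_p$, so $f_{D_p}$ fixes its isotopy class, and
$g_p^{-1}\beta$ is isotopic to $\beta_0$. Therefore $\beta_0$ does not cut
$D_{p+1}$. Continuing in this way, $\beta_0$ cuts none of $D_p,\dots,D_q$. This
contradicts (D2).

\smallskip
Number the pieces of the thread $t=0,\dots,m-1$, and let $i_t$ and $j_t$ be the
first and last syllables of piece $t$. The piece lies in $[i_t,j_t]$, and
$j_t\prec i_{t+1}$. Suppose that there is a path
$\alpha=\alpha_0,\dots,\alpha_n=g\alpha$ in $\fc$ with $n<m$. Its end curves miss
$P$, and the union of all its curves is closed and nowhere dense. After applying
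one homeomorphism supported near $P$ to the whole path, we may assume that every
$\alpha_t$ misses $P$. Then $i(\alpha_t,\alpha_{t+1})\leq1$.

By Claim 2, each $\alpha_t$ cuts $Y_{l_t}$ for some $l_t\in[i_t,j_t]$. We have
$l_0\prec l_1\prec\dots\prec l_n$. Since $\alpha_0\in\mu_0$, it is behind $l_0$. If
$\alpha_t$ is behind $l_t$, then it is well behind $l_{t+1}$ by Claim 1, and so
$\alpha_{t+1}$ is behind $l_{t+1}$ by (P1). Thus $\alpha_n$ is behind $l_n$. But
$\alpha_n\in\mu_k$, so it projects into $B(c_{l_n}^+,3M)$. This is a contradiction.
\end{proof}

To pass from $A(\D)$ to a given group $A(\Delta)$, we represent each generator by
many discs. A \emph{labelling} of $\D$ by $\Delta$ assigns to each disc a vertex of
$\Delta$, its \emph{type}, so that overlapping discs have distinct non-adjacent
types. Distinct discs of equal or adjacent types are then disjoint. So there is a
homomorphism
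$$\Psi:A(\Delta)\to A(\D)$$
sending each vertex $x$ to the product of all discs of type $x$. In general $\Psi$
does not send reduced words to reduced words. The next definition protects a disc
from cancellation.

\begin{definition}[Bush]\label{def:bush}
Let $V'\subset V$, and let $D$ be a disc of type $x\in V'$. Recursively, a
\emph{$V'$-bush at $D$} is a set of discs
$\mathcal{B}=\{D\}\cup\bigcup_y\mathcal{B}_y$. Here $y$ runs over the vertices of
$V'-\{x\}$ which are not adjacent to $x$, and $\mathcal{B}_y$ is a
$(V'-\{x\})$-bush at a disc $D_y$ of type $y$ overlapping $D$.
\end{definition}

\begin{lemma}\label{lem:bush}
If $\D$ contains a $V$-bush at a disc $D$ of type $x$, then
$n_D(\Psi(g))=n_x(g)$ for all $g\in A(\Delta)$.
\end{lemma}

\begin{proof}
For $\mathcal{B}\subset\D$, let $\Psi_{\mathcal{B}}$ be $\Psi$ followed by the
retraction which kills the discs outside $\mathcal{B}$. We show by induction on
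$|V'|$ that $n_D(\Psi_{\mathcal{B}}(g))=n_x(g)$ whenever $\mathcal{B}$ is a
$V'$-bush at $D$ and $g\in A_{V'}$.

Take a reduced word $u_0x^{\epsilon_1}u_1\cdots x^{\epsilon_k}u_k$ for $g$, with
each $u_i$ a word in $V'-\{x\}$ and $\epsilon_i=\pm1$. The only disc of type $x$ in
$\mathcal{B}$ is $D$, so
$$\Psi_{\mathcal{B}}(g)=\Psi_{\mathcal{B}}(u_0)D^{\epsilon_1}
\Psi_{\mathcal{B}}(u_1)\cdots D^{\epsilon_k}\Psi_{\mathcal{B}}(u_k).$$
Suppose that $\epsilon_{i+1}=-\epsilon_i$. Then the reduced word $u_i$ involves
some $y\notin\lk(x)$. By induction,
$$n_{D_y}(\Psi_{\mathcal{B}}(u_i))\geq n_{D_y}(\Psi_{\mathcal{B}_y}(u_i))
=n_y(u_i)>0.$$
As $D_y$ overlaps $D$, the element $\Psi_{\mathcal{B}}(u_i)$ is not in
$A_{\lk(D)}$. The test from Section \ref{sec:prelim} gives
$n_D(\Psi_{\mathcal{B}}(g))=k$, completing the induction. For $V'=V$ we conclude
that
$n_x(g)=n_D(\Psi_{\mathcal{B}}(g))\leq n_D(\Psi(g))\leq n_x(g)$.
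\end{proof}

Both theorems will be deduced from the next proposition. Given a family $\U$ of
subsets of $V$, call a word \emph{$\U$-full} if it involves every vertex of some
member of $\U$.

\begin{proposition}\label{prop:main}
Let $\U$ be an admissible family for $\Delta$. There are an injective homomorphism
$\rho:A(\Delta)\to\Ham(S)$, an essential curve $\alpha$ and a constant $C\geq1$
such that:
\begin{enumerate}
\item if a reduced word for $g$ has $r$ non-overlapping $\U$-full subwords, then
$\df(\alpha,\rho(g)\alpha)\geq r/C-1$;
\item if $W\subset V$ contains no member of $\U$, then $\rho(A_W)$ fixes a vertex
of $\fc$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $U\in\U$, choose an embedded wedge of circles $G_U\subset S$ whose
complement is an open disc. Put these graphs in general position, so that they
meet in finitely many transverse double points away from their wedge points. Let
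$G$ be their union, with the wedge points and double points as vertices, and let
$N$ be a regular neighborhood of $G$. We build a labelled disc system in three
steps. Discs are to be disjoint except where an overlap is prescribed.

First we cover the vertices of $G$, using discs in the interior of $N$. Around the
wedge point of $G_U$, place a disc of any type in $U$. At a double point of $G_U$
and $G_{U'}$, place two thin discs crossing each other, one along each branch.
Give them distinct non-adjacent types $u\in U$ and $u'\in U'$ respectively. Such
types exist. Indeed $U$ and $U'$ are not joined, so some $u\in U$ and $u'\in U'$
are not adjacent. If $u=u'$, irreducibility lets us replace $u'$ by another vertex
of $U'$ which is not adjacent to $u$.

Next we cover the edges. An edge of $G$ lies in exactly one $G_U$, and at each of
its ends we have placed a disc along $G_U$ with type in $U$. Connect these two
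types by a walk in the complement of $\Delta$ which stays in $U$ and whose
intermediate terms include every vertex of $U$. Cover the edge by a chain of discs
in the interior of $N$ with this sequence of types, each overlapping the next. We
draw the chain so that each intermediate disc $E$ has a \emph{crosscut}: an arc
which runs across the band of $N$ around the edge and meets no disc other than
$E$. Let $\mathcal{N}_U$ be the set of all discs placed along $G_U$. Their interiors
cover $G_U$, so $\mathcal{N}_U$ fills. Its overlap graph is connected.

Last we add bushes. Choose disjoint small discs in $S-N$, one for each $x\in V$,
and in the interior of each place a disc of type $x$. Every disc $D$ placed so far
has a boundary point which lies in no other disc of the system and on no crosscut.
We attach a $V$-bush to $D$ within a tiny neighborhood of that point. To do so,
place the discs $D_y$ across $\partial D$, disjoint from each other. Then repeat
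the construction near a point of $\partial D_y-D$ for each $y$. The recursion stops
after at most $|V|$ rounds.

This gives a disc system $\D$ labelled by $\Delta$. Let $\Phi$ and $\alpha$ be as in
Section \ref{sec:prelim}, and put $\rho=\Phi\circ\Psi$. There is a $V$-bush at some
disc of every type, so $\Psi$ is injective by Lemma \ref{lem:bush}. Hence $\rho$ is
injective by Proposition \ref{prop:thread}.

To prove (1), we may assume that $\U$ is nonempty. For each $U$, fix a closed walk
in the overlap graph of $\mathcal{N}_U$ which visits every disc, and let $s$ bound
the lengths of these walks. Let $w$ be the given reduced word. For some $U\in\U$,
at least $r/|\U|$ of the given subwords involve every vertex of $U$. Call them
$w_1,w_2,\dots$, in order. Let $E_1,E_2,\dots$ be the closed walk for $U$, repeated
periodically. In $w_j$ select a letter whose vertex is the type of $E_j$, and in
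the image of that letter select $E_j^{\pm1}$. The selected letters form a thread
in the word $\Psi(w)$.

Now reduce $\Psi(w)$ by deleting cancelling pairs. If $E\in\mathcal{N}_U$ has type
$x$, then $\Psi(w)$ has $n_x(g)$ letters $E^{\pm1}$. By Lemma \ref{lem:bush}, so
does the reduced word. Hence none of these letters is deleted, and the thread
survives. Any $s$ successive terms of the thread include all the discs of
$\mathcal{N}_U$. Proposition \ref{prop:thread} now gives (1) with $C=s|\U|$.

To prove (2), consider an edge of $G$, lying in $G_U$ say. Since $U\not\subset W$,
its chain has an intermediate disc whose type is not in $W$. Cut $N$ along the
crosscut of that disc. Doing this once for each edge divides $N$ into discs, and
the cuts miss all discs with type in $W$. So $\rho(A_W)$ is supported in a finite
union of pairwise disjoint closed discs. The complement of this union contains an
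essential curve, which $\rho(A_W)$ fixes.
\end{proof}

The bushes cannot simply be left out. Suppose that $\Delta$ consists of three
isolated vertices $a,b,c$ and that $\U=\{\{a,c\}\}$. Without bushes, no disc of
type $b$ would overlap another disc. The element $aba^{-1}cb^{-1}c^{-1}$ would then
act trivially, although its powers have arbitrarily many $\U$-full subwords.

\begin{example}\label{ex:pentagon}
Let $\Delta$ be a cycle of length five, and let $\U$ consist of the five pairs of
non-adjacent vertices. This family is admissible because $\Delta$ has no cycle of
length four. Let $B\subset[0,1]^V$ be the union of the square faces whose two
directions are adjacent in $\Delta$. Then $B$ is a closed orientable surface with
$32$ vertices, $80$ edges and $40$ squares, so it has genus five. Labelling edges
by their directions gives a local isometry to the Salvetti complex of $A(\Delta)$;
compare \cite{SDS}.

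An edge path whose label is not $\U$-full stays in one square. So in the universal
cover of $B$, the label of every geodesic of length three is $\U$-full. By
Proposition \ref{prop:main}, $\rho(\pi_1B)$ is a convex cocompact surface group of
genus five.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:raag}]
A geodesic space which embeds quasi-isometrically in the hyperbolic graph $\fc$ is
hyperbolic. This gives one direction.

Conversely, suppose that $X(\Delta,\W)$ is hyperbolic. Enlarge $\W$ to the family
of all $W$ such that $A_W$ is bounded in $X(\Delta,\W)$. This changes the word
length $\ell$ by at most a bounded factor. Let $\U$ be the family of minimal
subsets of $V$ which are not in $\W$. Then $\W$ consists of the sets containing no
member of $\U$. All singletons lie in $\W$, and a product of two bounded subgroups
is bounded, so the members of $\U$ are irreducible.

We claim that $\U$ is admissible. Suppose that $U,U'\in\U$ are joined, and let $g$
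and $h$ be products of all the vertices of $U$ and of $U'$ respectively. These
elements commute, and the words $g^mh^n$ are reduced. Apply Proposition
\ref{prop:main} to the admissible family $\{U\}$. By (2) the orbit map is Lipschitz
for $\ell$, and so by (1) the length $\ell(g^mh^n)$ is bounded below by an
increasing linear function of $|m|$. The family $\{U'\}$ gives the same bound in
$|n|$. Thus $\mathbb{Z}^2$ embeds quasi-isometrically in $X(\Delta,\W)$, contrary to
hyperbolicity.

Now apply Proposition \ref{prop:main} to $\U$. The orbit map is Lipschitz by (2).
Given a reduced word for an element $g$, repeatedly cut off its shortest $\U$-full
prefix, and suppose that this can be done $r$ times. Each prefix is an element of
some $A_W$ with $W\in\W$, followed by one letter. The remainder also lies in such
an $A_W$. So $\ell(g)\leq2r+1$, and (1) gives the required lower bound.
\end{proof}

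For Theorem \ref{thm:main}, we need an admissible family which is seen by every
long geodesic, as in Example \ref{ex:pentagon}. Hyperbolicity excludes large
quadrilaterals of hyperplanes in the universal cover. We use separability to
exclude them in a finite cover as well.

\begin{lemma}\label{lem:cover}
Let an infinite hyperbolic group $\Gamma$ act properly and cocompactly on a
\textup{CAT(0)} cube complex $X$. There are a finite index subgroup $\Gamma'$ acting
freely with special quotient $B$, an admissible family $\U$ for the crossing graph
of $B$, and an integer $L$, such that the label of every combinatorial geodesic of
length $L$ in $X$ is $\U$-full.
\end{lemma}

\begin{proof}
Let $d$ be the CAT(0) metric on $X$, and suppose that its triangles are
$\delta$-slim. Put $R=4\delta$. We start with two observations.

First, suppose that $h_1,\dots,h_4$ are hyperplanes with
$h_i\cap h_{i+1}\neq\emptyset$, where indices are taken modulo four. Then
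\begin{equation}\label{eq:thin}
d(h_1,h_3)\leq R\quad\text{or}\quad d(h_2,h_4)\leq R.
\end{equation}
Indeed, hyperplanes are convex, so there is a geodesic quadrilateral whose $i$th
side lies in $h_i$. The first side is within $2\delta$ of the union of the others.
Either it comes within $2\delta$ of the third side or, by connectedness, it has a
point within $2\delta$ of both the second and the fourth.

Second, there is an $L$ such that every combinatorial geodesic of length $L$
crosses two hyperplanes at distance greater than $R$. To see this, order the
hyperplanes that it crosses by inclusion of the halfspaces containing its initial
vertex. Incomparable hyperplanes cross, so antichains have at most $\dim X$
elements. Hence there is a chain of $k\geq L/\dim X$ hyperplanes. Disjoint
hyperplanes are at distance at least one, so the ends of this chain are at
distance at least $k-1$. Any $L>(R+1)\dim X$ will do.

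Take $\Gamma_0$ as in (C1). The stabilizer of a hyperplane acts cocompactly on it,
and so is quasiconvex. By this cocompactness and properness, for any hyperplanes
$h,h'$ and any $r\geq0$, the set
$$\{\gamma\in\Gamma_0: d(h,\gamma h')\leq r\}$$
is a finite union of double cosets $\Stab(h)\,\gamma\,\Stab(h')$. The same is true
in any finite index subgroup of $\Gamma_0$.

There are finitely many $\Gamma_0$-orbits of geodesics of length $L$. For a
representative of each orbit, choose two hyperplanes $h,h'$ which it crosses, with
$d(h,h')>R$. The set of $\gamma$ with $d(h,\gamma h')\leq R$ does not contain the
identity, and it is profinitely closed by (C3). Choose a finite index normal
subgroup $\Gamma_1$ of $\Gamma_0$ which misses these finitely many sets. Call two
hyperplanes $h,h'$ \emph{far} if $d(h,\gamma h')>R$ for all $\gamma\in\Gamma_1$. This
relation depends only on their $\Gamma_1$-orbits, and by normality it is preserved
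by $\Gamma_0$. So every geodesic of length $L$ crosses a far pair.

Fix representatives for the finitely many $\Gamma_1$-orbits of hyperplanes. Consider
any four representatives $k_1,\dots,k_4$ such that $k_1,k_3$ are far and $k_2,k_4$
are far. With indices modulo four, put
$$F_i=\{\gamma\in\Gamma_1: k_i\cap\gamma k_{i+1}\neq\emptyset\},\qquad
F=F_1F_2F_3F_4.$$
If $a_1a_2a_3a_4=1$ with $a_i\in F_i$, then the hyperplanes
$$k_1,\quad a_1k_2,\quad a_1a_2k_3,\quad a_1a_2a_3k_4$$
violate \eqref{eq:thin}. So $1\notin F$. Also $F$ is a finite union of translates of
products of conjugates of hyperplane stabilizers, so it is profinitely closed by
(C3). Choose a finite index normal subgroup $\Gamma'$ of $\Gamma_1$ which misses all
of the finitely many sets $F$.

Let $B=\Gamma'\backslash X$, and let $\U$ consist of the images in $B$ of far pairs.
The images of two far hyperplanes are distinct and do not cross, so each member of
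$\U$ is irreducible. The label of every geodesic of length $L$ is $\U$-full.

It remains to show that no two members of $\U$ are joined. Otherwise they span a
cycle of length four in the crossing graph. Lift it to hyperplanes $h_1,\dots,h_5$
of $X$, each crossing the next, with $h_5=\gamma h_1$ for some $\gamma\in\Gamma'$. The
pairs $h_1,h_3$ and $h_2,h_4$ are far. For $i\leq4$ write $h_i=\gamma_ik_i$, with
$\gamma_i\in\Gamma_1$ and $k_i$ a representative, and put $\gamma_5=\gamma\gamma_1$.
Then $\gamma_i^{-1}\gamma_{i+1}\in F_i$ for each $i$. So
$\gamma_1^{-1}\gamma\gamma_1$ lies in $F\cap\Gamma'$, which is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Gamma$ is infinite. Take $\Gamma'$, $B$, $\U$ and $L$ from Lemma
\ref{lem:cover}; they do not depend on $S$. Let $\Delta$ be the crossing graph of
$B$. Regard $\Gamma'$ as a subgroup of $A(\Delta)$ by (C2), using a base vertex
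$o\in X$, and let $\rho$ be the embedding given by Proposition \ref{prop:main}.

For $\gamma\in\Gamma'$, let $|\gamma|$ be the combinatorial distance from $o$ to
$\gamma o$. This is comparable to the word length of $\gamma$. The label of a
geodesic from $o$ to $\gamma o$ is a reduced word for $\gamma$ with
$\lfloor|\gamma|/L\rfloor$ non-overlapping $\U$-full subwords. Therefore
$$\df(\alpha,\rho(\gamma)\alpha)\geq\frac{|\gamma|}{CL}-2.$$
An orbit map of a finitely generated group is always Lipschitz, so this one is a
quasi-isometric embedding.
\end{proof}

\begin{corollary}\label{cor:manifolds}
For every $n\geq2$, the group $\Ham(S)$ contains a convex cocompact copy of the
fundamental group of a closed hyperbolic $n$-manifold. For $n=3$, every closed
hyperbolic manifold has a finite cover whose group occurs. When $S$ is a torus,
every nontrivial element of these subgroups has a rotation set with nonempty
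interior.
\end{corollary}

\begin{proof}
Cocompact arithmetic lattices of simplest type in $SO(n,1)$ exist for all $n$ and
are cubulated \cite{BW}. All closed hyperbolic $3$-manifold groups are cubulated
\cite{KM,BW}. So Theorem \ref{thm:main} applies. Nontrivial cyclic subgroups of
torsion-free hyperbolic groups are undistorted, so all nontrivial elements of the
resulting subgroups are loxodromic on $\fc$. The last statement follows from
\cite{BHMMW}.
\end{proof}

Farb and Mosher \cite{FM} also asked whether finitely generated purely
pseudo-Anosov groups must be convex cocompact. The corresponding statement for
$\Homeo_0(S)$ is false.

\begin{corollary}\label{cor:purely}
There are finitely generated subgroups of $\Ham(S)$ which are not convex cocompact,
although all their nontrivial elements are loxodromic on $\fc$. One can take such a
subgroup to be a closed surface group, or to be not finitely presentable.
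\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the group of a closed fibered hyperbolic
$3$-manifold, and intersect $\Gamma'$ with the fiber subgroup. This gives a surface
group which is distorted in $\Gamma'$, so its orbit map is not a quasi-isometric
embedding. For the second example, Rips \cite{Rips} constructed $C'(1/6)$ groups
with finitely generated subgroups that are not finitely presentable. Finitely
presented $C'(1/6)$ groups are hyperbolic and cubulated \cite{Wise}. Intersect such
a subgroup with $\Gamma'$. The intersection is finitely generated and not finitely
presentable, so it is not hyperbolic and cannot be convex cocompact. In both cases
$\Gamma'$ is torsion-free, and its nontrivial elements are loxodromic.
\end{proof}

One question is left open by the construction. Our actions are the identity on an
open subset of $S$, and they rely on disjoint supports to make generators commute.
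Is there a one-ended convex cocompact subgroup of $\Homeo_0(S)$ which consists of
real-analytic diffeomorphisms?

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by
I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013).

\bibitem{Behrstock} J. Behrstock, \emph{Asymptotic geometry of the mapping class
group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem{BW} N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation},
Amer. J. Math. \textbf{134} (2012).

\bibitem{BBKL} M. Bestvina, K. Bromberg, A. Kent and C. Leininger,
\emph{Undistorted purely pseudo-Anosov groups}, J. Reine Angew. Math.
\textbf{760} (2020).

\bibitem{BHMMW} J. Bowden, S. Hensel, K. Mann, E. Militon and R. Webb,
\emph{Rotation sets and actions on curves}, Adv. Math. \textbf{408} (2022).

\bibitem{BHW} J. Bowden, S. Hensel and R. Webb, \emph{Quasi-morphisms on surface
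diffeomorphism groups}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of
right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn.
\textbf{6} (2012).

\bibitem{CW} J. Crisp and B. Wiest, \emph{Quasi-isometrically embedded subgroups
of braid and diffeomorphism groups}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping
class groups}, Geom. Topol. \textbf{6} (2002).

\bibitem{GM} P.-A. Guih\'eneuf and E. Militon, \emph{Hyperbolic isometries of the
fine curve graph of closed surfaces}, preprint, 2023.

\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct.
Anal. \textbf{17} (2008).

\bibitem{Hamenstadt} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface
groups}, preprint, 2005.

\bibitem{Harer} J. Harer, \emph{The virtual cohomological dimension of the mapping
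class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem{HM} S. Hermiller and J. Meier, \emph{Algorithms and geometry for graph
products of groups}, J. Algebra \textbf{171} (1995).

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in
a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem{Kapovich} M. Kapovich, \emph{RAAGs in Ham}, Geom. Funct. Anal.
\textbf{22} (2012).

\bibitem{KL1} A. Kent and C. Leininger, \emph{Shadows of mapping class groups:
capturing convex cocompactness}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem{KL2} A. Kent and C. Leininger, \emph{Atoroidal surface bundles},
preprint, 2024.

\bibitem{KK1} S.-h. Kim and T. Koberda, \emph{The geometry of the curve graph of a
right-angled Artin group}, Internat. J. Algebra Comput. \textbf{24} (2014).

\bibitem{KK2} S.-h. Kim and T. Koberda, \emph{Anti-trees and right-angled Artin
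subgroups of braid groups}, Geom. Topol. \textbf{19} (2015).

\bibitem{LL} E.-K. Lee and S.-J. Lee, \emph{Path lifting properties and embedding
between RAAGs}, J. Algebra \textbf{448} (2016).

\bibitem{LS} C. Leininger and S. Schleimer, \emph{Hyperbolic spaces in
Teichm\"uller spaces}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem{LyS} R. Lyndon and P. Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{MT} J. Mangahas and S. Taylor, \emph{Convex cocompactness in mapping
class groups via quasiconvexity in right-angled Artin groups}, Proc. Lond. Math.
Soc. \textbf{112} (2016).

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I:
Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II:
Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{Minasyan} A. Minasyan, \emph{Separable subsets of GFERF negatively curved
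groups}, J. Algebra \textbf{304} (2006).

\bibitem{Rips} E. Rips, \emph{Subgroups of small cancellation groups}, Bull.
London Math. Soc. \textbf{14} (1982).

\bibitem{SDS} H. Servatius, C. Droms and B. Servatius, \emph{Surface subgroups of
graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem{Wise} D. Wise, \emph{Cubulating small cancellation groups}, Geom. Funct.
Anal. \textbf{14} (2004).

\end{thebibliography}

\end{document}
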